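\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CS}{\operatorname{CS}}
\newcommand{\TTang}{\operatorname{Tang}}
\newcommand{\tang}{\operatorname{tang}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[A short proof of the Camacho--Rosas index theorem]{A short proof of
the Camacho--Rosas index theorem for foliations and curves}
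\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S65, 37F75, 53A20}
\keywords{Holomorphic foliations, projective connections, residues of
connections, Camacho--Sad index, tangencies}

\begin{abstract}
Let $C$ be a compact smooth curve in a complex surface with a holomorphic
projective connection. Camacho and Rosas have defined, at each point of $C$,
an index of a foliation $\FF$ relative to a second foliation $\GG$, and have
shown that the total index is $T\GG\cdot C$. We give a short proof of this
theorem in its full generality. Projecting the ambient connection along
$\FF$ and adding two tensorial terms gives a canonical connection on
$T\GG|_C$ away from a finite set, and one Lie bracket shows that the indices
are the negatives of its residues.

A second projected connection gives their weighted count of the tangencies
of $\GG$ with $C$ directly, without the index theorem. Both of their contact
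formulas are obtained for tangencies of arbitrary order.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex surface with a holomorphic projective connection, and
let $\FF$ and $\GG$ be singular holomorphic foliations near a compact smooth
curve $C\subset M$. Suppose that, at a general point of $C$, the foliation
$\GG$ is transverse both to $C$ and to $\FF$. In this situation Camacho and
Rosas \cite{CR} define complex numbers $\Ind(\FF,\GG,C,p)$, $p\in C$, and
prove the formula
\[
\sum_{p\in C}\Ind(\FF,\GG,C,p)\;=\;T\GG\cdot C .
\]
For an $\FF$-invariant curve it amounts to the Camacho--Sad formula
\cite{CS}. The purpose of this note is to give a shorter proof, in which the
formula and the well-definedness of the index come from a single identity.

Our method has a long history. Going back to Baum and Bott \cite{BB}, index
theorems for foliations have been proved by producing a connection outside
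the singular set; see \cite{LS} for invariant subvarieties. The theorems of
\cite{CMS,CL} for non-invariant submanifolds, which require conditions on
the embedding, were brought into this scheme by Abate, Bracci and Tovena
\cite{ABT}. We do the same for the index of \cite{CR}, by writing the
connection down directly.

\subsection{The setting}
Near a general point of $C$, take coordinates $(s,t)$ in which $C=\{t=0\}$
and $\partial_t$ agrees along $C$ with a given generator $Z$ of $T\GG|_C$.
The leaves of $\FF$ solve an equation $dt/ds=m(s,t)$, and the index is the
residue of the \emph{density}
\[
\eta_Z\;=\;\partial_tm(s,0)\,ds .
\]
For arbitrary coordinates of this kind the density is not well defined. The
projective connection is used to impose one further condition on
$\partial_t$ along $C$, and the fields which satisfy it are called
\emph{permitted extensions} of $Z$. The definitions, which are those of
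\cite{CR}, are given in full in Section~\ref{sec:index}.

\subsection{The main theorem}
We write $T\GG\cdot C$ for the degree on $C$ of the tangent bundle of $\GG$,
and $\TTang(\FF,\GG)$ for the set where local generators of $\FF$ and $\GG$
are linearly dependent.

\begin{thmA}[Camacho--Rosas]
Let $C$ be a compact smooth curve in a complex surface with a projective
connection, and let $\Sigma\subset C$ be finite. Consider singular
holomorphic foliations $\GG$ near $C$ and $\FF$ near $C\setminus\Sigma$. If
$C$ is not $\GG$-invariant and $\TTang(\FF,\GG)\cap C$ is finite, then the
indices $\Ind(\FF,\GG,C,p)$ are well defined, only finitely many are
nonzero, and
\[
\sum_{p\in C}\Ind(\FF,\GG,C,p)\;=\;T\GG\cdot C .
\]
\end{thmA}

The surface need not be compact, the projective connection need not be flat,
and nothing is assumed about $\FF$ at $\Sigma$. We prove the more general
form \cite[Theorem~5.1]{CR}, in which $\GG$ is replaced by a morphism
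$\psi\colon L\to TM|_C$ from a line bundle on $C$.

The proof in \cite{CR}, the only earlier one we know, starts from the
density and studies how it depends on each choice. A permitted extension is
built from a family of reparametrized geodesics. An expression for $\eta_Z$
is obtained by differentiating a quotient of bivectors, and independence of
the generator of $\FF$, the extension, the parameter on $C$ and the local
connection is checked in turn. The geodesic coordinates of $Z$ and of a
multiple $\theta Z$ are then compared to obtain a rescaling law, which
allows the densities to be glued.

We start instead from an object which involves no choices. Let $P$ be the
projection onto $L$ along $T\FF$, and let $\nabla$ be a local representative
of the projective connection. Then $P\nabla$ is a connection on $L$, and
after adding two tensorial terms we get a connection $D$ which does not
depend on $\nabla$. The bracket
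\[
[\partial_t,\;\partial_s+m\,\partial_t]\;=\;(\partial_tm)\,\partial_t
\]
shows that $DZ=-\eta_Z\otimes Z$. This identity replaces all the invariance
checks and the rescaling law, and geodesics are never used. Written out in a
frame, it agrees with the expression in \cite[Proposition~4.4]{CR}. The last
step is the residue theorem, as it is in \cite{CR}. No result of that paper
is assumed.

\subsection{The contact formulas}
At a simple tangency $p$ of $\GG$ with $C$, Camacho and Rosas consider the
ratio $k$ of the second fundamental forms of the leaf and of the curve, and
count $p$ with weight $1/(1-k)$. In Section~\ref{sec:local} we express this
weight as a residue $\rho_p$, which makes sense at tangencies of any order
and at singular points of $\GG$. Let $g$ be the genus of $C$.

\begin{thmB}
For $C$ and $\GG$ as in Theorem~A,
\[
\sum_{p\in C}\rho_p\;=\;\frac23\,\bigl(C\cdot C+g-1\bigr).
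\]
\end{thmB}

When $\GG$ is regular along $C$ with simple tangencies, this is Theorem~B of
\cite{CR}. There it is deduced from two applications of the index theorem,
to geodesic foliations generated by $T\GG|_C$ and by an auxiliary generic
line field. Here it is the residue formula for one connection on
$N_C^{\otimes2}\otimes T^*C$. The connections induced on $TC$ and $N_C$ by a
transverse line field are classical \cite{NS}. The idea of combining a
projective connection with a splitting of the tangent bundle to constrain
Chern classes appears in work of Jahnke and Radloff \cite{JR} and of McKay
\cite{Mc}; in our case the splitting has poles.

\begin{thmC}
In the situation of Theorem~A, suppose that $\Sigma=\emptyset$, that $\GG$
is regular along $C$, and that $\FF$ is regular and transverse to $C$
wherever $\GG$ is tangent to $C$. Then
\[
\sum_{p\,\in\,\TTang(\FF,\GG)\cap C}\Ind(\FF,\GG,C,p)
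\;=\;\tang(\GG,C)-\frac{C\cdot C+4(g-1)}{3}\,,
\]
where $\tang(\GG,C)$ counts the tangencies of $\GG$ with $C$ with
multiplicity.
\end{thmC}

This is Theorem~C of \cite{CR} without the hypothesis that the tangencies be
simple.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and Section~\ref{sec:index}
recalls the definition of the index. Theorem~A is proved in
Section~\ref{sec:main}. The remaining sections concern only the contact
formulas: Section~\ref{sec:local} contains two local computations, and
Theorems~B and~C are proved in Sections~\ref{sec:contact1}
and~\ref{sec:contact2}.

\section{Preliminaries}\label{sec:prelim}

All objects are holomorphic unless otherwise stated, and $C$ is a compact
connected smooth curve in the surface $M$. A singular foliation $\FF$ is
given by local vector fields with isolated zeros, its \emph{generators},
which agree on overlaps up to units. They define a line bundle $T\FF$ and a
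morphism $T\FF\to TM$. We denote by $\pi\colon TM|_C\to N_C$ the projection
onto the normal bundle, whose degree is $C\cdot C$.

\subsection{Projective connections}
A \emph{projective connection} on $M$ consists of torsion-free connections
on the tangent bundles of the members of an open cover, called
\emph{representatives}, any two of which are related on their common domain
by
\begin{equation}\label{eq:change}
\nabla'_XY\;=\;\nabla_XY+\xi(X)\,Y+\xi(Y)\,X
\end{equation}
for some $1$-form $\xi$. Torsion-free means that
$[X,Y]=\nabla_XY-\nabla_YX$. One projective connection on $M$ is fixed from
now on.

\subsection{Residues of a connection}
Let $E$ be a line bundle on $C$, let $S\subset C$ be finite, and let $D$ be
a connection on $E|_{C\setminus S}$. Given $p\in C$, take a frame $e$ of $E$
on a small disc centered at $p$, write $De=\vartheta\otimes e$ on the
punctured disc, and put
\[
\Res_pD\;:=\;\Res_p\vartheta\;=\;\frac1{2\pi i}\oint\vartheta .
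\]
Replacing $e$ by $fe$, with $f$ a unit, adds the holomorphic form $df/f$ to
$\vartheta$. So the residue does not depend on $e$, and it is zero if
$p\notin S$. The next lemma is classical. We include the proof because the
singularities of $\vartheta$ may be essential.

\begin{lemma}\label{lem:residue}
$\sum_{p\in C}\Res_pD=-\deg E$.
\end{lemma}

\begin{proof}
Every line bundle on a compact Riemann surface has a nonzero meromorphic
section \cite[\S29]{Fo}. Let $\zeta$ be one for $E$, and write
$D\zeta=\chi\otimes\zeta$. The form $\chi$ is holomorphic off a finite set,
so its residues add up to zero, by Stokes' theorem on the complement of
small discs. Locally $\zeta=fe$ and $\chi=\vartheta+df/f$, whence
$\Res_p\chi=\Res_pD+\ord_p\zeta$. Now sum over $p$.
\end{proof}

\section{The index}\label{sec:index}

\subsection{References and permitted extensions}
A \emph{reference} is a morphism $\psi\colon L\to TM|_C$, with $L$ a line
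bundle on $C$, such that $\pi\circ\psi\not\equiv0$. Let $T_\psi$ be the
finite set of zeros of $\pi\circ\psi$. Over $C\setminus T_\psi$ we identify
$L$ with its image, so that $TM=TC\oplus L$ there.

Given a representative $\nabla$ and a local section $Z$ of $L$ away from
$T_\psi$, define the function $h(Z)$ by
\begin{equation}\label{eq:h}
\nabla_vZ\;\equiv\;h(Z)\,v\pmod L\qquad(v\in TC).
\end{equation}
Where $Z,v\neq0$ this says $h(Z)=(Z\wedge\nabla_vZ)/(Z\wedge v)$, which is
the form used in \cite{CR}. Since multiples of $Z$ vanish modulo $L$, the
Leibniz rule and \eqref{eq:change} give
\begin{equation}\label{eq:hrules}
h(fZ)=f\,h(Z),\qquad h'(Z)=h(Z)+\xi(Z),
\end{equation}
where $h'$ is computed with $\nabla'$.

Fix $p\in C$ and a frame $e$ of $L$ on a small disc centered at $p$, and let
$Z=\psi(e)$.

\begin{definition}
A vector field $\tilde Z$, defined on a neighborhood in $M$ of the punctured
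disc, is a \emph{permitted extension} of $Z$ if along $C$ one has
\[
\tilde Z=Z\qquad\text{and}\qquad\nabla_{\tilde Z}\tilde Z=2\,h(Z)\,Z .
\]
\end{definition}

Such a field can be written down. Take coordinates $(x,y)$ centered at $p$
with $C=\{y=0\}$, so that
\begin{equation}\label{eq:coords}
Z\;=\;a(x)\,\partial_x+b(x)\,\partial_y,
\qquad b(x)\neq0\ \text{ for small }x\neq0 .
\end{equation}
Let $Y$ be the field near $p$ in $M$ given by the same expression. Put
$W=2h(Z)Z-\nabla_ZY$ along $C$, and extend $W$ with coefficients independent
of $y$. Then $\tilde Z=Y+(y/b)\,W$ is permitted, because $Z(y/b)=1$ on $C$
and hence $\nabla_Z\tilde Z=\nabla_ZY+W$.

\subsection{The definition}
Let $\FF$ be a singular foliation near $C\setminus\Sigma$, with $\Sigma$
finite. Let $\TTang(\FF,\psi)$ be the set of points of $C\setminus\Sigma$ at
which a generator of $\FF$ and the image of a frame of $L$ are linearly
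dependent. We assume that it is finite, and put
\[
S\;:=\;T_\psi\cup\Sigma\cup\TTang(\FF,\psi).
\]

Let $p$, $Z$ and $\tilde Z$ be as above, with the disc so small that it
meets $S$ at most in $p$, and let $s$ be a coordinate on it. Near any point
of the punctured disc $\tilde Z$ is transverse to $C$, so flowing from $C$
along $\tilde Z$ for time $t$ gives coordinates $(s,t)$ with
\[
C=\{t=0\},\qquad\tilde Z=\partial_t .
\]
There $\FF$ is regular and transverse to $\partial_t$, so it has a unique
generator of the form $\partial_s+m(s,t)\,\partial_t$.

\begin{definition}\label{def:index}
The \emph{density} and the \emph{index} are
\[
\eta_Z:=\partial_tm(s,0)\,ds,\qquad
\Ind(\FF,\psi,C,p):=\Res_p\eta_Z .
\]
If $\psi$ is the restriction to $C$ of $T\GG\to TM$, the index is denoted by
$\Ind(\FF,\GG,C,p)$.
\end{definition}

\section{The main theorem}\label{sec:main}

Theorem~A is the case $L=T\GG|_C$ of the following statement.

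\begin{theorem}\label{thm:main}
Let $\psi\colon L\to TM|_C$ be a reference and let $\FF$ be a singular
foliation near $C\setminus\Sigma$, with $\Sigma$ and $\TTang(\FF,\psi)$
finite. Then $\Ind(\FF,\psi,C,p)$ is independent of the choices of $e$,
$\nabla$, $\tilde Z$ and $s$, it is zero for $p\notin S$, and
\[
\sum_{p\in C}\Ind(\FF,\psi,C,p)\;=\;\deg L .
\]
\end{theorem}

\begin{proof}
Over $C\setminus S$ we have $TM=L\oplus T\FF$. Let $P$ be the projection
onto $L$ with kernel $T\FF$. For a local section $v$ of $TC$, extend $v-Pv$
to a local vector field $X$ on $M$ tangent to $\FF$. For a local section $Z$
of $L$, set
\begin{equation}\label{eq:D}
D_vZ\;:=\;P\bigl(\nabla_vZ-\nabla_ZX\bigr)-2\,h(Z)\,Pv .
\end{equation}

\emph{(a) $D$ is a connection on $L|_{C\setminus S}$, independent of all
choices.} Fix a local generator $X_0$ of $\FF$ and write $X=fX_0$. The
function $f|_C$ is determined by $v$, and is $\OO_C$-linear in $v$. Since
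$PX_0=0$, we have $P\nabla_ZX=f|_C\,P\nabla_ZX_0$. So this term does not
depend on the extension $X$ and is $\OO_C$-bilinear in $(v,Z)$. The term
$h(Z)Pv$ is bilinear too, by \eqref{eq:hrules}. As $P\nabla_vZ$ is a
connection on $L$, so is $D$. If $\nabla$ is changed as in
\eqref{eq:change}, then, by \eqref{eq:hrules} and the equality $v-X=Pv$ on
$C$, the right side of \eqref{eq:D} changes by
\[
\xi(Pv)\,Z+\xi(Z)\,Pv-2\,\xi(Z)\,Pv .
\]
This is zero because $Z$ and $Pv$ lie in the same line.

\emph{(b) For any choices in Definition~\ref{def:index},
$DZ=-\eta_Z\otimes Z$.} In the coordinates $(s,t)$ take $v=\partial_s|_C$.
Then $Pv=-mZ$, and we may take $X=\partial_s+m\tilde Z$. Since $\nabla$ is
torsion-free and $\tilde Z=\partial_t$ is permitted, along $C$ we have
\begin{align*}
(\partial_tm)\,Z\;=\;[\tilde Z,X]
&=\nabla_ZX-\nabla_vZ-m\,\nabla_{\tilde Z}\tilde Z\\
&=\nabla_ZX-\nabla_vZ+2\,h(Z)\,Pv .
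\end{align*}
Applying $P$ gives $(\partial_tm)\,Z=-D_vZ$, as claimed.

By (b), at every point $p\in C$,
\begin{equation}\label{eq:indres}
\Ind(\FF,\psi,C,p)\;=\;-\Res_pD .
\end{equation}
By (a), the right side involves no choices and vanishes for $p\notin S$. By
Lemma~\ref{lem:residue}, its sum over $C$ is $\deg L$.
\end{proof}

\subsection{Invariant curves}
Put $n_p:=\ord_p(\pi\circ\psi)$; in the notation of \eqref{eq:coords} this
is $\ord_pb$. As $\pi\circ\psi$ is a section of $L^*\otimes N_C$,
\begin{equation}\label{eq:n}
\sum_{p\in C}n_p\;=\;C\cdot C-\deg L .
\end{equation}
If $C$ is $\FF$-invariant, then in the coordinates of \eqref{eq:coords} the
foliation is generated near the punctured disc by a field
$X=\partial_x+f(x,y)\,\partial_y$ with $f(x,0)=0$. Its Camacho--Sad index is
$\CS(\FF,C,p)=\Res_p\partial_yf(x,0)\,dx$. We recover
\cite[Proposition~5.2]{CR}.

\begin{proposition}
If $C$ is $\FF$-invariant, then
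\[
\Ind(\FF,\psi,C,p)\;=\;\CS(\FF,C,p)-n_p .
\]
\end{proposition}

\begin{proof}
Here $P\partial_x=0$ and $P\partial_y=Z/b$. For $v=\partial_x$ and
$Y=a(x)\partial_x+b(x)\partial_y$, formula \eqref{eq:D} becomes
\[
D_vZ\;=\;P[X,Y]\;=\;\Bigl(\frac{b'}{b}-\partial_yf(x,0)\Bigr)Z .
\]
Take residues and use \eqref{eq:indres}.
\end{proof}

Thus on an invariant curve $D$ is the Bott connection, and by \eqref{eq:n}
Theorem~\ref{thm:main} reads $\sum_p\CS(\FF,C,p)=C\cdot C$.

\section{Local computations}\label{sec:local}

We keep the coordinates of \eqref{eq:coords} and fix a representative
$\nabla$ near $p$. Along $C$ write
\begin{equation}\label{eq:gamma}
\nabla_{\partial_x}\partial_x=\alpha\,\partial_x+\sigma\,\partial_y,
\qquad
\nabla_{\partial_x}\partial_y=\beta\,\partial_x+\delta\,\partial_y .
\end{equation}
The four coefficients are holomorphic at $p$, and $\sigma$ represents the
second fundamental form of $C$.

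\subsection{The weight of a tangency}

\begin{definition}
The \emph{weight} of $\psi$ at $p$ is
\[
\rho_p\;:=\;-\Res_p\,\frac{\sigma a}{b}\,dx .
\]
\end{definition}

It vanishes for $p\notin T_\psi$. Formula \eqref{eq:resDelta} below shows
that it depends neither on the coordinates nor on the representative.

Suppose that $p\in T_\psi$ and that $\psi$ does not vanish at $p$. Then $a$
is a unit, and after a change of frame
\begin{equation}\label{eq:r}
\begin{gathered}
Z=\partial_x+r(x)\,\partial_y,\qquad \ord_pr=n_p\geq1,\\
\nabla_{\partial_x}Z=(\alpha+r\beta)\,\partial_x
+(r'+\sigma+r\delta)\,\partial_y .
\end{gathered}
\end{equation}
The tangency is \emph{simple} if $n_p=1$. In that case the contact invariant
$k\in\mathbb C\cup\{\infty\}$ of \cite[Definition~6.1]{CR} is the ratio of
$\pi(\nabla_{\partial_x}Z)$ to $\pi(\nabla_{\partial_x}\partial_x)$ at $p$.
If $\psi$ comes from a foliation, the first derivative can also be taken
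along the leaf through $p$, so $k$ is the ratio of the second fundamental
forms of that leaf and of $C$.

\begin{lemma}\label{lem:weight}
At a simple tangency $\rho_p=1/(1-k)$, where $1/(1-\infty)$ means $0$.
\end{lemma}

\begin{proof}
We have $\rho_p=-\sigma(0)/r'(0)$, while
$k=\bigl(r'(0)+\sigma(0)\bigr)/\sigma(0)$ by \eqref{eq:r}.
\end{proof}

\subsection{The index at a tangency}
For simple tangencies the following is \cite[Proposition~6.4]{CR}.

\begin{proposition}\label{prop:tangency}
Let $p\in T_\psi$ be a point where $\psi$ does not vanish and $\FF$ is
regular and transverse to $C$. Then
\[
\Ind(\FF,\psi,C,p)\;=\;2\rho_p-2n_p .
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:D} with $v=\partial_x$ and $Z$ as in \eqref{eq:r}. Since $\FF$
is transverse to $Z$ at $p$, the projection $P$ is holomorphic at $p$, and
$X$ can be chosen holomorphic there. So only the last term of \eqref{eq:D}
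contributes to the residue. As $\partial_y\equiv-\partial_x/r$ modulo $L$,
formulas \eqref{eq:h} and \eqref{eq:r} give
\[
h(Z)\;=\;\alpha+r\beta-\delta-\frac{r'+\sigma}{r}\,.
\]
Finally $Pv=Z-r\,P\partial_y$, and $r\,h(Z)$ is holomorphic. By
\eqref{eq:indres} the index is therefore $\Res_p2h(Z)\,dx=-2n_p+2\rho_p$.
\end{proof}

\section{The contact formula for a foliation and a curve}
\label{sec:contact1}

\begin{theorem}\label{thm:contact}
For every reference $\psi$ along $C$,
\[
\sum_{p\in C}\rho_p\;=\;\frac23\,\bigl(C\cdot C+g-1\bigr).
\]
\end{theorem}

\begin{proof}
Over $C\setminus T_\psi$ we have $TM=TC\oplus L$, and $\pi$ identifies $L$
with $N_C$. Projecting a representative $\nabla$ onto the two summands gives
local connections on $TC$ and on $N_C$. The change \eqref{eq:change} adds
$2\xi|_{TC}$ to the first and $\xi|_{TC}$ to the second. Hence the induced
connection $\Delta$ on $N_C^{\otimes2}\otimes T^*C$ does not depend on
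$\nabla$, and is defined on all of $C\setminus T_\psi$.

Near $p$ put $q=a/b$. The section of $L$ corresponding to $\pi(\partial_y)$
is $q\,\partial_x+\partial_y$. By \eqref{eq:gamma}, the connection forms on
$TC$ and $N_C$, in the frames $\partial_x$ and $\pi(\partial_y)$, are
$(\alpha-\sigma q)\,dx$ and $(\delta+\sigma q)\,dx$. Therefore
\begin{equation}\label{eq:resDelta}
\Res_p\Delta\;=\;\Res_p\,(2\delta-\alpha+3\sigma q)\,dx\;=\;-3\rho_p .
\end{equation}
The bundle $N_C^{\otimes2}\otimes T^*C$ has degree $2\,C\cdot C+2g-2$, and
Lemma~\ref{lem:residue} finishes the proof.
\end{proof}

Taking $L=T\GG|_C$ gives Theorem~B. For a line subbundle with simple
tangencies, Lemma~\ref{lem:weight} turns the statement into
\cite[Theorem~7.3]{CR}.

\section{The contact formula for two foliations}\label{sec:contact2}

\begin{proof}[Proof of Theorem~C]
Let $\psi$ be the reference given by $\GG$, and let
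$n=\sum_pn_p=\tang(\GG,C)$. At a point of $T_\psi$ the foliation $\GG$ is
tangent to $C$ and $\FF$ is not, so $S$ is the disjoint union of $T_\psi$
and $\TTang(\FF,\GG)\cap C$. By Theorem~\ref{thm:main} and \eqref{eq:n}, the
indices over $S$ add up to $C\cdot C-n$. By
Proposition~\ref{prop:tangency} and Theorem~\ref{thm:contact}, those over
$T_\psi$ add up to $\frac43(C\cdot C+g-1)-2n$. The difference is
$n-\frac13\bigl(C\cdot C+4(g-1)\bigr)$.
\end{proof}

\begin{thebibliography}{CMS}

\bibitem[ABT]{ABT}
M.~Abate, F.~Bracci and F.~Tovena,
\emph{Index theorems for holomorphic maps and foliations},
Indiana Univ. Math. J. \textbf{57} (2008), 2999--3048.

\bibitem[BB]{BB}
P.~Baum and R.~Bott,
\emph{Singularities of holomorphic foliations},
J. Differential Geom. \textbf{7} (1972), 279--342.

\bibitem[CL]{CL}
C.~Camacho and D.~Lehmann,
\emph{Residues of holomorphic foliations relative to a general submanifold},
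Bull. London Math. Soc. \textbf{37} (2005), 435--445.

\bibitem[CMS]{CMS}
C.~Camacho, H.~Movasati and P.~Sad,
\emph{Fibered neighborhoods of curves in surfaces},
J. Geom. Anal. \textbf{13} (2003), no.~1.

\bibitem[CR]{CR}
C.~Camacho and R.~Rosas,
\emph{Geometric index theorems for holomorphic foliations and curves},
arXiv:2609.22279.

\bibitem[CS]{CS}
C.~Camacho and P.~Sad,
\emph{Invariant varieties through singularities of holomorphic vector
fields}, Ann. of Math. (2) \textbf{115} (1982), 579--595.

\bibitem[Fo]{Fo}
O.~Forster,
\emph{Lectures on Riemann surfaces},
Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem[JR]{JR}
P.~Jahnke and I.~Radloff,
\emph{Splitting submanifolds of families of fake elliptic curves},
arXiv:1003.1583.

\bibitem[LS]{LS}
D.~Lehmann and T.~Suwa,
\emph{Residues of holomorphic vector fields relative to singular invariant
subvarieties}, J. Differential Geom. \textbf{42} (1995), 165--192.

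\bibitem[Mc]{Mc}
B.~McKay,
\emph{Characteristic forms of complex Cartan geometries II},
arXiv:2201.05038.

\bibitem[NS]{NS}
K.~Nomizu and T.~Sasaki,
\emph{Affine differential geometry},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
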